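\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf A short proof of the asymptotic formula\\
for the number of Newton polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, unconditional proof of Harashita's asymptotic formula for
the number of Newton polygons, including its oscillating sum over the zeros
of the Riemann zeta function. Cauchy's integral is taken over an explicit
circle. Taylor's formula deals with one arc, and a geometric series with the
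other. The Riemann--Lebesgue lemma takes the place of the Vinogradov--Korobov
zero-free region, and no limit theorem of probability, Tauberian theorem or
saddle-point equation is needed.
\bigskip

\noindent\textbf{Keywords:} Newton polygons, Asymptotic formula,
Riemann zeta function, Riemann--Lebesgue lemma

\noindent\textbf{2020 Mathematics Subject Classification:} 11P82, 11M26
\end{abstract}

\section{Introduction}

Newton polygons record discrete invariants in several parts of arithmetic
geometry. Examples are the valuations of the roots of a polynomial over a
local field, and the isogeny class of a $p$-divisible group over an
algebraically closed field of characteristic $p$ (cf.\;\cite{Manin}).
Counting these polygons leads to the zeros of the Riemann zeta function. Our
purpose is to prove the formula expressing this connection by simple means.

By a {\it Newton polygon} of height $n$ we mean the graph of a convex
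piecewise linear function on $[0,n]$ that starts at the origin and has all its
vertices, including the end point, in $\Z^2$. Let $\cN(n)$ count those whose
slopes lie in $[0,1)$. Put
\[
C=\frac{2\zeta(3)}{\zeta(2)},\qquad
K=\exp\left(-2\zeta'(-1)-\frac16\log(2\pi)\right)
\]
and
\[
\cP(n)=\frac{C^{1/9}K}{\sqrt{6\pi}}\,n^{-11/18}
\exp\left(\frac32C^{1/3}n^{2/3}\right).
\]
The main theorem of Harashita \cite{H}, which is Theorem \ref{Main1} below,
identifies $\log\cN(n)-\log\cP(n)$, up to $o(1)$, with a sum over the
non-trivial zeros of $\zeta(s)$.

The proof in \cite{H} follows B\'aez-Duarte \cite{BD}. It uses fourth moments,
Lyapunov's central limit theorem and his bound for characteristic functions,
and then the Vinogradov--Korobov zero-free region to replace the saddle point
by an explicit one. The same sequence had occurred in the study of digitally
convex polyominoes. Bodini, Duchon, Jacquot and Mutafchiev \cite{BDJM}
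approached it through Hayman admissibility. Bureaux and Enriquez
\cite[\S4.2]{BE} used the zero-free region of de la Vall\'ee Poussin and a
local limit theorem, whose proof in this case they only indicate. Both papers
state a formula of the same shape, with other constant factors; our proof
confirms the constant of \cite{H}. Recently Onggarbay and Yeliussizov
\cite{OY} extended the saddle-point method of Debruyne and Tenenbaum \cite{DT}
to a wide class of products containing the present one. They bound the minor
arcs with the help of Delange's Tauberian theorem and afterwards approximate
the saddle point. In our case their explicit formula \cite[Theorem 1.1]{OY}
calls for a zero-free half-plane $\Re s\ge\sigma_0$ with $\sigma_0<1$, and the
version without this hypothesis has a correction term in the exponent.

The proof given here rests on three observations.
\begin{enumerate}
\item The logarithm of the generating function has positive coefficients.
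So one termwise application of Taylor's formula gives both the Gaussian limit
and an integrable majorant near the positive real axis.
\item These coefficients are at least $1$. So the whole rest of the circle is
controlled by a single geometric series, with no further arithmetic.
\item One can integrate over an explicit circle from the start. The error
caused by missing the saddle point is the Fourier transform of an integrable
function on the line $\Re s=1$, and therefore tends to zero. No zero-free
region inside the critical strip is involved.
\end{enumerate}
Each device has a classical model. The first belongs to the saddle-point
method (cf.\;\cite{Hayman}, \cite{DT}), and the second is familiar from
ordinary partitions (cf.\;\cite{Newman}). An approximate saddle point is used
in \cite{BD}, and the Riemann--Lebesgue lemma is applied on $\Re s=1$ in a
standard proof of the prime number theorem (cf.\;\cite[Chap.~II]{I}). Our
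contribution is to show that these devices suffice. Besides basic analysis, we
quote only textbook facts on $\Gamma$ and $\zeta$.

Section \ref{SecGF} introduces the generating function and expands its
logarithm on the real axis. The theorems are stated in Section
\ref{SecResults}, and the asymptotic formula is proved in Section
\ref{SecProof1}. The last two subsections are supplements, which recover the
criterion for the Riemann hypothesis and the two variants given in \cite{H}.

\section{The generating function and its logarithm}\label{SecGF}

This section contains everything that the main proof needs from the zeta
function.

\subsection{The generating function}

Cut a Newton polygon with slopes in $[0,1)$ at all its lattice points. The
pieces form a multiset of vectors $(k,\ell)$ with $0\le\ell<k$ and
$\gcd(k,\ell)=1$. Conversely, a finite multiset of such vectors, arranged by
increasing slope, gives exactly one polygon. For each $k$ there are
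$\varphi(k)$ choices of $\ell$, where $\varphi$ is Euler's function. Hence
\[
f(x):=\sum_{n\ge0}\cN(n)x^n=\prod_{k\ge1}(1-x^k)^{-\varphi(k)}
\qquad(|x|<1).
\]
Expanding the logarithm of each factor, we get $f(e^{-z})=e^{L(z)}$ for
$\Re z>0$, where
\[
L(z)=\sum_{j\ge1}b_je^{-jz},\qquad b_j=\sum_{km=j}\frac{\varphi(k)}{m}.
\]
Since $\varphi(j)\le b_j\le\sum_{k\mid j}\varphi(k)$, we have
\begin{equation}\label{bj}
1\le b_j\le j .
\end{equation}
For $\tau>0$ and integers $r\ge1$ we write
\[
L_r(\tau)=\left(-\frac{d}{d\tau}\right)^rL(\tau)
=\sum_{j\ge1}j^rb_je^{-j\tau}.
\]

\subsection{The logarithm on the real axis}

As in Meinardus \cite{M}, we use the Mellin transform. Let $s=\sigma+it$.
For $\sigma>2$ we have $\sum\varphi(k)k^{-s}=\zeta(s-1)/\zeta(s)$, so termwise
integration gives
\begin{equation}\label{Mellin}
\int_0^\infty L(\tau)\tau^{s-1}\,d\tau
=F(s):=\Gamma(s)\zeta(s+1)\frac{\zeta(s-1)}{\zeta(s)}.
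\end{equation}
The poles of $F$ with $\sigma\ge-1/2$ are $2$, $0$ and the non-trivial zeros
of $\zeta$. For each of them put
\begin{equation}\label{galpha}
g_\alpha(\tau)=\Res_{s=\alpha}F(s)\tau^{-s}.
\end{equation}
We use the following standard facts.
\begin{enumerate}
\item[(a)] In any fixed vertical strip, as $|t|\to\infty$, we have
$\Gamma(s)=O(e^{-3|t|/2})$ by Stirling's formula, and $\zeta(s)$ grows at most
like a power of $|t|$ \cite[\S5.1]{T}.
\item[(b)] On the line $\sigma=1$, the function $1/\zeta(s)$ has no pole and
grows at most like a power of $|t|$ \cite[\S\S3.2--3.6]{T}. It is bounded for
$\sigma\ge3/2$ by its Dirichlet series, and hence on $\sigma=-1/2$ by the
functional equation.
\item[(c)] There are a constant $A$ and numbers $t_\nu\in[\nu,\nu+1]$
$(\nu=2,3,\dots)$ such that $|1/\zeta(\sigma\pm it_\nu)|\le t_\nu^A$ for
$-1\le\sigma\le2$ \cite[Theorem 9.7]{T}.
\end{enumerate}
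Fact (c) is needed already to state the theorem: as in \cite{H}, a sum over
zeros or poles $\alpha$ means the limit as $\nu\to\infty$ of the sum over
$|\Im\alpha|<t_\nu$. The letter $\gamma$ always runs over the distinct
non-trivial zeros of $\zeta$.

The expansions in the next proposition are known (cf.\;\cite{BDJM},
\cite[Lemma 2.2]{BE}, \cite{H}). In \cite{BE} and \cite{H} the little $o$ in
\eqref{Lr} is obtained by bending the contour into the critical strip; here
the contour stays straight.

\begin{prop}\label{PropLog}
The sum $\sum_\gamma g_\gamma(\tau)$ converges for every $\tau>0$.
As $\tau\downarrow0$, we have
\begin{equation}\label{L0}
L(\tau)=\frac{C}{2\tau^2}+\sum_\gamma g_\gamma(\tau)
-\frac16\log\tau+\log K+O(\tau^{1/2})
\end{equation}
and, for each fixed $r\ge1$,
\begin{equation}\label{Lr}
L_r(\tau)=\frac{(r+1)!\,C}{2\tau^{r+2}}+o(\tau^{-r-1}).
\end{equation}
\end{prop}

\begin{proof}
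By (a), (b) and (c), we have $F(s)=O(e^{-|t|})$ on the lines
$\sigma=3,\,1,\,-1/2$, and uniformly on the segments $t=\pm t_\nu$,
$-1/2\le\sigma\le3$. Invert \eqref{Mellin} on the line $\sigma=3$, apply the
residue theorem to the rectangle with vertices $3\pm it_\nu$ and
$c\pm it_\nu$, and let $\nu\to\infty$. For $c=1$ and for $c=-1/2$ this gives
\begin{equation}\label{shift}
L(\tau)=\sum_{\Re\alpha>c}g_\alpha(\tau)
+\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}F(s)\tau^{-s}\,ds,
\end{equation}
together with the convergence of the sum.

Clearly $g_2(\tau)=C/(2\tau^2)$. Near $s=0$ we have
$\Gamma(s)\zeta(s+1)=s^{-2}+O(1)$. With $D(s)=\zeta(s-1)/\zeta(s)$, the values
$\zeta(-1)=-1/12$, $\zeta(0)=-1/2$ and $\zeta'(0)=-\frac12\log(2\pi)$
therefore give
\[
g_0(\tau)=D'(0)-D(0)\log\tau=\log K-\frac16\log\tau .
\]
For $c=-1/2$ the integral in \eqref{shift} is $O(\tau^{1/2})$, which proves
\eqref{L0}.

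For $c=1$ the sum in \eqref{shift} is just $g_2(\tau)$. Differentiating $r$
times, as the decay of $F$ permits, we get
\[
L_r(\tau)=\frac{(r+1)!\,C}{2\tau^{r+2}}
+\frac{1}{2\pi\tau^{r+1}}\int_{-\infty}^\infty
(1+it)\cdots(r+it)\,F(1+it)\,e^{-it\log\tau}\,dt .
\]
The last integral is the Fourier transform of an integrable function,
evaluated at $\log\tau$. By the Riemann--Lebesgue lemma it tends to $0$ as
$\tau\downarrow0$.
\end{proof}

\section{The asymptotic formula}

We now state the two theorems of \cite{H} and prove them. Throughout,
\[
\tau_n=(C/n)^{1/3}.
\]

\subsection{Main results}\label{SecResults}

\begin{thm}[{\cite[Theorem 3.1.1]{H}}]\label{Main1}
As $n\to\infty$,
\[
\cN(n)\sim\frac{C^{1/9}K}{\sqrt{6\pi}}\,n^{-11/18}
\exp\left(\frac32C^{1/3}n^{2/3}+\sum_\gamma g_\gamma(\tau_n)\right).
\]
\end{thm}

Nothing is assumed on the position or the multiplicity of the zeros. At a
simple zero, \eqref{galpha} reads
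$g_\gamma(\tau)=\Gamma(\gamma)\zeta(\gamma+1)\zeta(\gamma-1)
\zeta'(\gamma)^{-1}\tau^{-\gamma}$.

\begin{thm}[{\cite[Theorem 3.1.2]{H}}]\label{Main2}
Put $\Delta(n)=\log\cN(n)-\log\cP(n)$.
\begin{enumerate}
\item[\rm(1)] The bound $\Delta(n)=O(n^{1/6+\epsilon})$ for every $\epsilon>0$
is equivalent to the Riemann hypothesis.
\item[\rm(2)] The bound $\Delta(n)=O(n^{1/6})$ implies both the Riemann
hypothesis and the simplicity of all non-trivial zeros.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{Main1}}\label{SecProof1}

Write $\tau=\tau_n$ and $L_r=L_r(\tau)$. Since $n=C\tau^{-3}$, the estimate
\eqref{Lr} shows that
\begin{equation}\label{three}
\tau^2(n-L_1)\to0,\qquad \tau^4L_2\to3C,\qquad \tau^5L_3\to12C
\end{equation}
as $n\to\infty$. Cauchy's formula on the circle $|x|=e^{-\tau}$ reads
\begin{equation}\label{Cauchy}
\cN(n)=\frac{e^{n\tau+L(\tau)}}{2\pi}\int_{-\pi}^{\pi}e^{E(\theta)}\,d\theta,
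\qquad
E(\theta)=in\theta+\sum_{j\ge1}b_je^{-j\tau}(e^{-ij\theta}-1).
\end{equation}

\medskip\noindent
{\it The arc $|\theta|\le\tau/2$.}
For real $y$ we have $|e^{-iy}-1+iy+y^2/2|\le|y|^3/6$. As the $b_j$ are
positive, applying this to each term gives
\[
\left|E(\theta)-i(n-L_1)\theta+\tfrac12L_2\theta^2\right|
\le\tfrac16L_3|\theta|^3 .
\]
Put $\theta=\tau^2u$. By \eqref{three}, $E(\tau^2u)\to-3Cu^2/2$ for each fixed
$u$. On the whole arc, the same inequality gives
\[
\Re E(\tau^2u)\le-\left(\frac{\tau^4L_2}{2}-\frac{\tau^5L_3}{12}\right)u^2
\le-\frac C4u^2
\]
for large $n$, because the expression in parentheses tends to $C/2$. By
dominated convergence,
\[
\tau^{-2}\int_{|\theta|\le\tau/2}e^{E(\theta)}\,d\theta
\longrightarrow\int_{-\infty}^\infty e^{-3Cu^2/2}\,du=\sqrt{\frac{2\pi}{3C}} .
\]

\medskip\noindent
{\it The arc $\tau/2\le|\theta|\le\pi$.}
We have $b_j\ge1$ by \eqref{bj}, and $|1-e^{-\tau-i\theta}|$ increases with
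$|\theta|\in[0,\pi]$. Hence
\begin{align*}
-\Re E(\theta)&\ge\sum_{j\ge0}e^{-j\tau}(1-\cos j\theta)
=\frac1{1-e^{-\tau}}-\Re\frac1{1-e^{-\tau-i\theta}}\\
&\ge\frac1{1-e^{-\tau}}-\frac1{|1-e^{-\tau-i\tau/2}|}
\sim\left(1-\frac2{\sqrt5}\right)\frac1\tau .
\end{align*}
As $1-2/\sqrt5>1/10$, the integral over this arc is
$O(e^{-1/(10\tau)})=o(\tau^2)$.

\medskip
Adding the two arcs in \eqref{Cauchy}, we obtain
\begin{equation}\label{coefficient}
\cN(n)\sim\frac{\tau^2}{\sqrt{6\pi C}}\,e^{n\tau+L(\tau)} .
\end{equation}
Now insert \eqref{L0}. The theorem follows, since
\[
n\tau+\frac{C}{2\tau^2}=\frac32C^{1/3}n^{2/3}
\qquad\text{and}\qquad
\frac{\tau^{2-1/6}}{\sqrt C}=C^{1/9}n^{-11/18}. \tag*{$\square$}
\]

\begin{rem}
In the proof of \cite[Proposition 3.2.1]{H}, the outer arc is treated by means
of the estimate $L(\tau+i\theta)=\frac C2(\tau+i\theta)^{-2}+O(\tau^{-1})$.
This estimate does not hold up to $\theta=\pi$. Indeed, separating the Euler
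factor at $2$ gives
\[
\sum_{j\ge1}\frac{(-1)^jb_j}{j^s}
=\left(1-2\,\frac{(1-2^{-s-1})(1-2^{1-s})}{1-2^{-s}}\right)
\sum_{j\ge1}\frac{b_j}{j^s}.
\]
The factor in parentheses equals $-1/6$ at $s=2$, so the argument for
\eqref{shift} with $c=1$ yields $L(\tau+i\pi)\sim-C/(12\tau^2)$. The geometric
series above thus also repairs that step.
\end{rem}

\subsection{Proof of Theorem \ref{Main2}}

This deduction is essentially that of \cite[\S3.2]{BE} and \cite[\S3.3]{H},
and is included for completeness. Put $h(\tau)=L(\tau)-C/(2\tau^2)$. Theorem
\ref{Main1} and \eqref{L0} give
\begin{equation}\label{Delta}
\Delta(n)=h(\tau_n)+O(\log n).
\end{equation}

Assume the Riemann hypothesis and let $1/2<c<1$. Then $1/\zeta(s)$ grows at
most like a power of $|t|$ on the line $\sigma=c$ \cite[(14.2.6)]{T}. So
\eqref{shift} holds for this $c$ too, and gives $h(\tau)=O(\tau^{-c})$. Hence
$\Delta(n)=O(n^{c/3})$ for every such $c$.

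Conversely, suppose that $\Delta(n)=O(n^{\beta/3})$ with $1/2\le\beta<1$. Then
$h(\tau_n)=O(\tau_n^{-\beta})$ by \eqref{Delta}. We have
$\tau_n-\tau_{n+1}=O(\tau_n^4)$, and $h'(\tau)=o(\tau^{-2})$ by \eqref{Lr}.
The mean value theorem therefore gives $h(\tau)=O(\tau^{-\beta})$ on $(0,1]$.
By \eqref{Mellin},
\[
F(s)-\frac{C}{2(s-2)}
=\int_0^1h(\tau)\tau^{s-1}\,d\tau+\int_1^\infty L(\tau)\tau^{s-1}\,d\tau
\qquad(\sigma>2).
\]
Since $L$ decays exponentially at infinity, the right-hand side is holomorphic
for $\sigma>\beta$, and is $O(1/(\sigma-\beta))$ for $\beta<\sigma<1$. The
numerator $\Gamma(s)\zeta(s+1)\zeta(s-1)$ of $F$ does not vanish for
$0<\sigma<1$. It follows that $\zeta$ has no zero with $\sigma>\beta$, and no
multiple zero with $\sigma=\beta$. The non-trivial zeros are symmetric about
the line $\sigma=1/2$. So letting $\beta\downarrow1/2$ completes the proof of
(1), and taking $\beta=1/2$ proves (2). \qed

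\subsection{Two variants}

The proof of \eqref{coefficient} uses two properties of the $b_j$. One is
\eqref{Lr} for $r\le3$, in which the value of $C>0$ plays no role. The other
is $b_j\ge1$, for which any positive lower bound would do. Adding $O(1/j)$ to
$b_j$ changes $L_r(\tau)$ by $O(\tau^{-r})$ and so preserves \eqref{Lr}. This
gives both formulas of \cite[\S3.4]{H}.

\subsubsection{Slopes in $[0,1]$}

Admitting the vector $(1,1)$ replaces $f(x)$ by $f(x)/(1-x)$, and $b_j$ by
$b_j+1/j$. The right-hand side of \eqref{coefficient} is multiplied by
$1/(1-e^{-\tau_n})\sim1/\tau_n$. The number of polygons of height $n$ with
slopes in $[0,1]$ is therefore asymptotic to $(n/C)^{1/3}\cN(n)$.

\subsubsection{Symmetric polygons}

A polygon with slopes in $[0,1]$ is {\it symmetric} if its multiset of vectors
is invariant under $(k,\ell)\mapsto(k,k-\ell)$. Let $\cN_{\rm sym}(n)$ count
the symmetric polygons of height $2n$. Such a polygon corresponds to an
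arbitrary multiset of vectors with slopes in $[0,1/2)$ and $\sum k\le n$: one
adds their mirror images and fills up with copies of $(2,1)$. The number of
available vectors is $1$ for $k=1$, $0$ for $k=2$ and $\varphi(k)/2$ for
$k\ge3$. Thus
\[
\sum_{n\ge0}\cN_{\rm sym}(n)x^n
=\frac1{(1-x)^2}\prod_{k\ge3}(1-x^k)^{-\varphi(k)/2}
=\frac{\sqrt{(1+x)f(x)}}{1-x}.
\]
The logarithm of this series has coefficients
$b_j/2+(2-(-1)^j)/(2j)\ge1/2$. So \eqref{coefficient} applies with $C/2$ in
place of $C$, that is, at $\tau=\tau_{2n}$. Together with \eqref{L0} it gives
\begin{align*}
\cN_{\rm sym}(n)
&\sim\frac{\tau^2}{\sqrt{3\pi C}}\cdot\frac{\sqrt2}{\tau}\,e^{n\tau+L(\tau)/2}\\
&\sim\frac{2K^{1/2}}{\sqrt{6\pi}\,C^{7/36}}\,(2n)^{-11/36}
\exp\left(\frac34C^{1/3}(2n)^{2/3}
+\frac12\sum_\gamma g_\gamma(\tau_{2n})\right).
\end{align*}

\end{document}
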